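\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AB}{\mathbf{AB}}
\newcommand{\hAB}{\widehat{\mathbf{AB}}}
\newcommand{\UU}{\mathfrak{U}^{\imath}}
\newcommand{\catR}{\mathbf{R}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

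\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Brauer and iquantum categorification by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan, Savage and Webster proved that an action of the affine Brauer category on a locally finite Abelian or Karoubian category is equivalent to an even nilpotent action of a 2-iquantum group. We give a short proof, valid for all spectra over any algebraically closed field of characteristic different from 2. Once cups, caps and crossings are normalized by square roots, the first Reidemeister relation is the residue theorem, and the other relations involving several strings are decided by leading terms. The passage from Brauer actions back to iquantum actions is a base change.
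\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categorical actions of Lie algebras go back to Chuang and Rouquier \cite{CR}, and the 2-categories that govern them were defined in \cite{Rou,KL}. In type A, such an action is usually found by splitting one easily constructed endofunctor into generalized eigenspaces. This works because degenerate affine Hecke algebras and quiver Hecke algebras have isomorphic completions \cite{BK,Rou}. The isomorphism was extended in \cite{HKM} to a correspondence between Heisenberg and Kac--Moody categorifications.

In types B, C and D, the easily constructed action is one of the affine Brauer category $\AB$ of Rui and Song \cite{RS}. Work of Bao and Wang \cite{BW} and of Ehrig and Stroppel \cite{ES1} indicated that its eigenfunctors should categorify an iquantum group. The relevant 2-category $\UU$ was defined in one case in \cite{BSWW}, and in general by Brundan, Wang and Webster \cite{BWW}.

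Let $\kk$ be an algebraically closed field of characteristic $\neq2$. Let $\catR$ be an additive, idempotent complete $\kk$-linear category with finite-dimensional morphism spaces; for example, $\catR$ may be any locally finite Abelian category. We call $\catR$ a \emph{Brauer categorification} if it is equipped with a strict left action of $\AB$. It is an \emph{iquantum categorification} if $\catR=\bigoplus_\lambda\catR_\lambda$ for a 2-representation $(\catR_\lambda)$ of $\UU$ in which each object is killed by all but finitely many of the generating functors $B_i$. An iquantum categorification is \emph{even} if $\catR_\lambda=0$ for odd $\lambda$, and \emph{nilpotent} if the dot on $B_iV$ is nilpotent for all $i$ and $V$.

\medskip

Gao, Rui and Song \cite{GRS} passed between these two structures for half-integral spectrum in characteristic $0$. With Wu \cite{GRSW}, they treated integral spectrum and odd characteristic. The general result is the following pair of theorems of Brundan, Savage and Webster \cite[Ths.~A and B]{BSW}.

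\begin{alphatheorem}\label{thmA}
Every even nilpotent iquantum categorification is canonically a Brauer categorification. The generating functor is $B=\bigoplus_iB_i$, and the Brauer dot acts on $B_i$ as $i$ plus the iquantum dot.
\end{alphatheorem}

\begin{alphatheorem}\label{thmB}
Every Brauer categorification is canonically an even nilpotent iquantum categorification. This construction and that of Theorem~\ref{thmA} are mutually inverse.
\end{alphatheorem}

Here ``inverse'' is understood up to the identifications of $\catR$ with $\bigoplus\catR_\lambda$ and of $B$ with $\bigoplus B_i$. As in \cite{BSW}, both theorems come from a monoidal functor $\Psi$ from $\AB$ to a completion $\hAB$ of $\UU$, which is faithful and has dense image. In that paper, the image of the crossing is given by a four-case formula adapted to one choice of the parameters of $\UU$. The Reidemeister I and II relations are verified by long diagrammatic calculations, which are hardest at the node $0$. Theorem~\ref{thmB} then needs a theory of central characters and an inductive proof of continuity.

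The purpose of this article is to give a simpler proof. It rests on four observations.
\begin{enumerate}
\item If cups, caps and crossings are normalized by square roots, the crossing has one leading term, $\sqrt{\rho_{i,j}}$ for an explicit rational function $\rho_{i,j}$, for all pairs of nodes. Only some constants remain to be chosen, and this can be done for any admissible parameters.
\item A morphism through which dots slide without error is determined by one coefficient. This reduces the pitchfork and Reidemeister II and III relations to that coefficient.
\item Reidemeister I says that the residues of a rational function add up to $1$.
\item Each morphism space of the completed 2-iquantum group is a base change of a morphism space of $\AB$. So Brauer actions extend by the universal property of the tensor product.
\end{enumerate}

Several ingredients have earlier sources. The completion, the formulae for dots and bubbles, the internal bubbles $G_{\lambda;i}$, and the plan of deducing Theorem~\ref{thmB} from density are those of \cite{BSW}; internal bubbles also appear in \cite{GRS}. Observation (2) is the argument used for Reidemeister III in \cite[\S8]{BSW}, which builds on commutation identities from \cite[\S2]{GRS}. We apply it systematically. Square roots and residues of bubble series occur in the orthogonal forms of \cite{Naz,AMR}, and square roots of power series in the dots occur in \cite{ES2}. The calculation that ends Lemma~\ref{RII} is the type A calculation of \cite{BK,Rou}, and local factorization of bubble series comes from \cite{HKM}.

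We assume no result of \cite{BSW,GRS,GRSW}. Our inputs are the basis theorem for $\UU$, the spanning theorem for $\AB$, and the identity \eqref{grass}. Our functor $\Psi$ agrees with that of \cite{BSW} on dots and bubbles, but normalizes the other generators differently. We do not revisit their application to cyclotomic quotients.

\medskip
\noindent\emph{Preliminaries.}
Put $I=\kk$, call its elements \emph{colors}, and fix a partition $I=I_+\sqcup\{0\}\sqcup I_-$ with $I_-=-I_+$. Diagrams are read upwards. Juxtaposition of morphisms is vertical composition, $\otimes$ is horizontal composition, and a numerical subscript gives the position of a string, counted from the left.

For a finite-dimensional commutative algebra $A$, we write $A(u)=A\otimes\kk(u)$. The residues of an element of $A(u)$ at the points of $\kk$ add up to the coefficient of $u^{-1}$ in its expansion at infinity.

Let $f$ be a unit in an inverse limit of finite-dimensional commutative local algebras. We write $\bar f\in\kk^\times$ for its constant term, and $\langle f\rangle$ for the unique square root of $f/\bar f$ with constant term $1$. The map $f\mapsto\langle f\rangle$ is multiplicative, sends scalars to $1$, and commutes with local homomorphisms.

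\section{The affine Brauer category}

\begin{defin}[\cite{RS}, with the signs of \cite{SW}]
The strict $\kk$-linear monoidal category $\AB$ is generated by an object $B$ and morphisms $y\colon B\to B$, $s\colon B^2\to B^2$, $\ca\colon B^2\to\one$ and $\cu\colon\one\to B^2$. Writing $e=\cu\ca$, the relations are
\begin{gather}
(\ca\otimes1)(1\otimes\cu)=1=(1\otimes\ca)(\cu\otimes1),\qquad \ca y_1=-\ca y_2,\qquad y_1\cu=-y_2\cu,\label{B1}\\
y_1s-sy_2=1-e=sy_1-y_2s,\label{B2}\\
(\ca\otimes1)(1\otimes s)=(1\otimes\ca)(s\otimes1),\qquad(1\otimes s)(\cu\otimes1)=(s\otimes1)(1\otimes\cu),\label{B3}\\
\ca s=\ca,\qquad s\cu=\cu,\label{B4}\\
s^2=1,\qquad s_1s_2s_1=s_2s_1s_2.\label{B5}
\end{gather}
\end{defin}

Let $Z=\End_{\AB}(\one)$ and $O(u)=1-\frac1{2u}+\ca(u-y_2)^{-1}\cu\in Z[[u^{-1}]]$. By \cite[Prop.~2.5]{SW}, where the series is divided by $1-\frac1{2u}$, we have
\begin{equation}\label{grass}
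O(u)O(-u)=1-\tfrac{1}{4u^2}.
\end{equation}

The space $\Hom_{\AB}(B^n,B^m)$ is a module over $P=Z[y_1,\dots,y_n,y_1',\dots,y_m']$. Here $Z$ acts on the right of a diagram, $y_t$ adds a dot at the bottom, and $y_t'$ adds a dot at the top.

For each perfect matching of the $m+n$ boundary points, fix a reduced diagram $D$ made of cups, caps and crossings, and call it a \emph{shape}. Let $\#D$ be its number of crossings. The \emph{linear form} of a pair of boundary points is the difference of their variables if they lie on opposite boundaries, and the sum otherwise. Let $I_D$ be the ideal generated by the linear forms of the strings of $D$. We need only the spanning half of the basis theorem for $\AB$, which is proved by straightening diagrams.

\begin{theo}[{\cite[Th.~B]{RS}}]\label{span}
The coefficients of $O(u)$ generate $Z$. Every diagram with at most $d$ crossings lies in $\sum_{\#D\le d}PD$.
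\end{theo}

In particular, \eqref{B1} and \eqref{B2} give $I_DD\subseteq\sum_{\#D'<\#D}PD'$.

\section{The 2-iquantum group}

Let $a_{i,j}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}$ for $i,j\in I$. Let $\vs_{1/2}=1$, $\vs_0=-1$ and $\vs_i=0$ otherwise, so that $\vs_i+\vs_{-i}=-a_{i,-i}$. Let $X=\bigoplus_i\Z\varpi_i$, with coordinate functions $h_i$, and let $\alpha_j=\sum_ia_{i,j}\varpi_i$. The group $X^\imath$ of \emph{iweights} is the quotient of $X$ by all $\varpi_i+\varpi_{-i}$. For $\lambda\in X^\imath$ with lift $\hat\lambda$, put $\lambda_i=h_i(\hat\lambda)-h_{-i}(\hat\lambda)$, and call $\lambda$ \emph{even} if $\sum_ih_i(\hat\lambda)$ is even. Each $\alpha_j$ is even. Even iweights correspond bijectively to finitely supported families of integers $(\lambda_i)$ with $\lambda_{-i}=-\lambda_i$.

The 2-category $\UU$ depends on characters $c_i\colon X\to\kk^\times$, scalars $\zeta_i\in\kk^\times$, and polynomials $Q_{i,j}=t_{i,j}(x_1-x_2)^{-a_{i,j}}$ for $i\ne j$. Here $t_{j,i}=(-1)^{a_{i,j}}t_{i,j}\in\kk^\times$, and we set $t_{i,i}=1$. Put
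\[
r_{i,j}=\frac{c_i(\alpha_j)}{t_{i,j}},\qquad
\zeta_i(\lambda)=(-1)^{h_{-i}(\hat\lambda)}\frac{c_i(\hat\lambda)}{c_{-i}(\hat\lambda)}\zeta_i,\qquad
t^\imath_{i,j}=\begin{cases}-t_{i,j}&\text{if }i=\pm j,\\ t_{i,j}&\text{otherwise.}\end{cases}
\]
The definition of $\UU$ requires the parameters to satisfy \cite[Hyp.~3.3]{BWW}. This hypothesis makes $\zeta_i(\lambda)$ independent of the lift, and says that $\zeta_0=-\frac12$ and
\begin{equation}\label{hyp}
\begin{gathered}
r_{i,i}=r_{-i,i}=1,\qquad \zeta_i\zeta_{-i}=(-1)^{\vs_i+1}2^{-a_{i,-i}}t_{-i,i},\\
t_{-i,-j}=(-1)^{a_{i,j}}r_{i,j}r_{j,i}r_{i,-j}r_{j,-i}\,t_{i,j}.
\end{gathered}
\end{equation}
We allow any such parameters, and in particular those of \cite[\S3]{BSW}. It is immediate that
\begin{equation}\label{zeta}
\zeta_i(\lambda)\zeta_{-i}(\lambda)=(-1)^{\vs_{-i}+\lambda_i}2^{-a_{i,-i}}t^\imath_{i,-i},\qquad
\frac{\zeta_i(\lambda)}{\zeta_i(\lambda-\alpha_j)}=(-1)^{a_{-i,j}}\frac{r_{i,j}t^\imath_{i,j}}{r_{-i,j}t^\imath_{-i,j}}.
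\end{equation}

The graded 2-category $\UU$ of \cite[Def.~3.5]{BWW} has object set $X^\imath$ and generating 1-morphisms $B_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. Its 2-morphisms are generated by
\[
x\colon B_i\to B_i,\qquad \tau_{i,j}\colon B_iB_j\to B_jB_i,\qquad \eps_i\colon B_{-i}B_i\to\one,\qquad \eta_i\colon\one\to B_{-i}B_i,
\]
with $x$ of degree $2$, together with the coefficients of bubble series
\[
O_{\lambda;i}(u)=u^{\vs_i-\lambda_i}z_i(u),\qquad z_i(u)=1+\sum_{r\ge1}z_i^{(r)}u^{-r},
\]
where $z_i^{(r)}\in\End(\one_\lambda)$ has degree $2r$.

We use the following relations, in which $\lambda$ labels the rightmost region and $\Res_{u=0}$ is the coefficient of $u^{-1}$. Cups and caps satisfy the zigzag relations, and $x$ changes sign when it slides through either. Next, $z_i(u)z_{-i}(-u)=1$, and for polynomials $f$,
\begin{gather}
\eps_if(x_2)\eta_i=\Res_{u=0}f(u)\Big(\zeta_i(\lambda)O_{\lambda;i}(u)+\frac{\delta_{i,0}}{2u}\Big),\label{bubble}\\
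O_{\lambda-\alpha_j;i}(u)\otimes1_{B_j}=(u-x)^{a_{i,j}}(u+x)^{-a_{-i,j}}\otimes O_{\lambda;i}(u),\label{slide}\\
x_1\tau_{i,j}-\tau_{i,j}x_2=\delta_{i,j}1-\delta_{i,-j}\eta_i\eps_j=\tau_{i,j}x_1-x_2\tau_{i,j},\label{dem}\\
(1\otimes1\otimes\eps_i)(1\otimes\tau_{-i,j}\otimes1)(\eta_{-i}\otimes1\otimes1)=r_{i,j}\tau_{j,i},\label{rot}\\
(1\otimes\eps_{-i})(\tau_{i,i}\otimes1)(1\otimes\eta_{-i})=\Res_{u=0}\frac{\zeta_{-i}(\lambda)O_{\lambda;-i}(u)}{u+x}.\label{curl}
\end{gather}
Of the two remaining relations we need only the leading parts. Modulo 2-morphisms that factor through $\one_\lambda$,
\begin{equation}\label{quad}
\tau_{i,i}^2\equiv0,\qquad \tau_{j,i}\tau_{i,j}\equiv t^\imath_{i,j}(x_1-x_2)^{-a_{i,j}}\quad(i\neq j).
\end{equation}
The braid relation for $\tau$ holds modulo diagrams with fewer than three crossings.

Let $R$ be the graded commutative algebra generated by symbols $z_i^{(r)}$ subject to the relations $z_i(u)z_{-i}(-u)=1$. It is the polynomial algebra on the $z_i^{(r)}$ for $i\in I_+$ and the $z_0^{(r)}$ for odd $r$. For words $\bi,\bj$ in $I$, let $H_\lambda(\bj,\bi)=\Hom(B_{\bj}\one_\lambda,B_{\bi}\one_\lambda)$, taken to be $0$ if the two 1-morphisms have different targets. Then $R$ acts on this space in the rightmost region.

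A shape is \emph{compatible} with $\bi,\bj$ if each string joins equal colors on opposite boundaries, or opposite colors on the same boundary. It then defines an element of $H_\lambda(\bj,\bi)$. We regard incompatible shapes as $0$.

\begin{theo}[{\cite[Lem.~5.9, Th.~5.10]{BWW}}]\label{basis}
Choose the shapes, and one endpoint of each of their strings, arbitrarily. The $R$-module $H_\lambda(\bj,\bi)$ is free on the compatible shapes with any numbers of dots at the chosen endpoints. Straightening expresses a diagram with at most $d$ crossings in terms of basis vectors with at most $d$ crossings.
\end{theo}

\section{Completions}

For finite $S\subset I$, let $U_S\subset R$ be the ideal generated by the $z_k^{(r)}$ with $k\notin S$. Following \cite[\S6]{BSW}, we complete $R$ with respect to the ideals $R_{\ge d}+U_S$, and each $H=H_\lambda(\bj,\bi)$ with respect to the subspaces $H_{\ge d}+HU_S$. Call the results $\hR$ and $\hH_\lambda(\bj,\bi)$. The ring $\hR$ is an inverse limit of finite-dimensional local algebras. Vertical composition is continuous because the degrees in each $H$ are bounded below. Horizontal composition is continuous because, by \eqref{slide}, $z_k(u)$ commutes with a string of color $j$ unless $\pm k\in\{j-1,j,j+1\}$.

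Let $\bi$ and $\bj$ have lengths $m$ and $n$. The ring $\hP=\hR[[x_1,\dots,x_n,x_1',\dots,x_m']]$ acts on $\hH_\lambda(\bj,\bi)$, with primes again denoting dots at the top. In $\hP$ we put
\begin{equation}\label{yx}
y_t=j_t+x_t,\qquad y_t'=i_t+x_t'.
\end{equation}
Then $\hP/I_D\hP$ is zero if $D$ is incompatible. Otherwise it is a power series ring over $\hR$ with one variable for each string. So Theorem~\ref{basis} says that $\hH_\lambda(\bj,\bi)$ is filtered by the closed submodules $F_d=\sum_{\#D\le d}\hP D$, and that
\begin{equation}\label{gr}
F_d/F_{d-1}\cong\bigoplus_{\#D=d}\hP/I_D\hP.
\end{equation}
For $\theta\in F_{\#D}$, we call the component $\sigma_D(\theta)\in\hP/I_D\hP$ the \emph{symbol} of $\theta$ at $D$.

\begin{lem}\label{rigid}
Suppose that $\theta\in\hH_\lambda(\bj,\bi)$ is killed by the linear forms of all strings of a shape $D$, with at most one exception. Then $\theta\in\hP D+F_{\#D-1}$, and $\theta=0$ if $\sigma_D(\theta)=0$.
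\end{lem}

\begin{proof}
Assume $\theta\ne0$, and take $d$ minimal with $\theta\in F_d$. Let $D'$ be any shape with $\#D'=d$ and $\sigma_{D'}(\theta)\ne0$. If two boundary points are not joined in $D'$, their linear form maps to a constant plus a signed sum of two distinct variables of $\hP/I_{D'}\hP$. This is not a zero divisor, so the form does not kill $\theta$. Hence $D'$ contains all strings of $D$ but at most one, and so $D'=D$.
\end{proof}

\begin{lem}\label{finite}
Fix $\lambda,\bi,\bj,S$ and $n$. For all but finitely many $\bk\in I^n$, every composite $\theta\phi$ with $\theta\in H_\lambda(\bk,\bi)$ and $\phi\in H_\lambda(\bj,\bk)$ lies in $H_\lambda(\bj,\bi)U_S$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\bk=\bk'k$ with $k\in I$. By the zigzag relations, $\phi=(\phi'\otimes1_{B_k})(1\otimes\eta_k)$ and $\theta=(1\otimes\eps_k)(\theta'\otimes1_{B_k})$ for some $\phi'$ and $\theta'$.

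Suppose that $k\notin S\cup\{0,\frac12\}$, that $\lambda_k=0$, and that neither $k$ nor $-k$ occurs in $\bi$ or $\bj$. In a compatible shape from $B_{\bj}B_{-k}B_k$ to $B_{\bi}$, the last two bottom points must be joined. So $\theta(\phi'\otimes1)$ is a sum of terms $\xi\otimes\eps_kx_2^r$. Since $\eps_kx_2^r\eta_k=\zeta_k(\lambda)z_k^{(r+1)}\in U_S$, the claim holds for all $\bk'$.

For each of the finitely many other $k$, write $\theta\phi=(1\otimes\eps_k)(\theta'\phi'\otimes1)(1\otimes\eta_k)$. Apply induction to $\theta'\phi'$, which factors through $B_{\bk'}$, with $S'=S\cup\{\pm k,\pm k\pm1\}$. The generators of $U_{S'}$ commute with the string of color $k$ and lie in $U_S$.
\end{proof}

\begin{defin}
The monoidal category $\hAB$ has objects $B^n$ for $n\geq0$. A morphism $B^n\to B^m$ is an arbitrary family of \emph{entries} $\theta^\lambda_{\bi,\bj}\in\hH_\lambda(\bj,\bi)$, for even $\lambda$, $\bi\in I^m$ and $\bj\in I^n$. Morphism spaces have the product topology. Composition is matrix multiplication for each $\lambda$. The entries of a tensor product are the horizontal composites of the entries of its factors.
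\end{defin}

By Lemma~\ref{finite}, modulo a given open subspace only finitely many intermediate words contribute to a matrix product, independently of the factors. Hence composition is well defined and continuous, and the axioms are inherited from $\UU$. We call an action of $\hAB$ on $\catR$ \emph{smooth} if each evaluation map $\Hom_{\hAB}(B^n,B^m)\to\Hom_{\catR}(B^nV,B^mV)$ has open kernel.

\begin{lem}\label{smooth}
To make $\catR$ an even nilpotent iquantum categorification is the same as to give a smooth action of $\hAB$ on it, with $B=\bigoplus_iB_i$.
\end{lem}

\begin{proof}
Let $\catR$ be an even nilpotent iquantum categorification and $V\in\catR_\lambda$. By \eqref{bubble} and nilpotency, each $z_i(u)$ acts on $V$ as a polynomial in $u^{-1}$, and this polynomial is $1$ for almost all $i$. It has the polynomial inverse $z_{-i}(-u)$, so its non-constant coefficients are nilpotent. Thus an open ideal of $R$ kills $V$. The boundary dots act nilpotently too, so evaluation on $V$ has open kernel in each $H_\lambda(\bj,\bi)$, and it extends to $\hH_\lambda(\bj,\bi)$. Only finitely many words $\bi$ of each length have $B_{\bi}V\ne0$. So morphisms of $\hAB$ act by finite matrices, and compositions are respected by continuity.

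Conversely, take a smooth action. The orthogonal idempotents $1_\lambda\in\End(\one)$ have a sum converging to the identity, so almost all of them kill any given object. They therefore split $\catR$ into summands $\catR_\lambda$, for even $\lambda$. The idempotents $1_{B_i}\in\End(B)$ split $B$ into functors $B_i$ in the same way, and $B_i\catR_\lambda\subseteq\catR_{\lambda-\alpha_i}$. A 2-morphism of $\UU$ acts as the family having it as its only non-zero entry. Dots act nilpotently because $x^r\to0$. The two constructions are inverse, since families with finitely many non-zero entries, all in $\UU$, are dense.
\end{proof}

\section{Internal bubbles}

From now on $\lambda$ is even. Put
\[
O_\lambda(u)=\prod_{k\in I}O_{\lambda;k}(u-k),\qquad
G_{\lambda;i}(v)=\zeta_i(\lambda)^{-1}\prod_{k\ne i}O_{\lambda;k}(i-k+v).
\]
In a quotient $A$ of $\hR$ by an open ideal, each $O_{\lambda;k}(u)$ is a Laurent polynomial with nilpotent lower coefficients, and almost all of them are $1$. Hence $G_{\lambda;i}$ is a unit in $\hR[[v]]$, and $O_\lambda(u)$ becomes an element of $A(u)$. All expansions and residues below are taken in such quotients of $\hR$ or $\hR[[x]]$. The reduction of $O_\lambda(u)$ to $\kk(u)$ is $\chi_\lambda(u)=\prod_k(u-k)^{\vs_k-\lambda_k}$. We have
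\begin{equation}\label{Ofacts}
\begin{gathered}
O_\lambda(\infty)=1,\qquad O_\lambda(u)O_\lambda(-u)=\chi_\lambda(u)\chi_\lambda(-u)=1-\tfrac1{4u^2},\\
O_\lambda(i+v)=\zeta_i(\lambda)O_{\lambda;i}(v)G_{\lambda;i}(v).
\end{gathered}
\end{equation}
Next define units of $\kk[[w]]$ by
\begin{equation}\label{rho}
\rho_{i,j}(w)=\frac1{t^\imath_{i,j}}\prod_{k\ne i}(i-k+w)^{-a_{k,j}}=\frac{w^{a_{i,j}}}{t^\imath_{i,j}}\Big(1-\frac1{(i-j+w)^2}\Big).
\end{equation}
The second expression and \eqref{hyp} give
\begin{equation}\label{rhosym}
\rho_{i,i}(w)=1-w^2,\qquad \rho_{i,j}(w)=\rho_{j,i}(-w)=r_{i,j}r_{j,i}r_{i,-j}r_{j,-i}\,\rho_{-i,-j}(-w).
\end{equation}
In an identity on $B_j\one_\lambda$, a series with subscript $\lambda-\alpha_j$ has its coefficients to the left of the string. By \eqref{slide}, moving them to the right is a local homomorphism $\hR\to\hR[[x]]$.

\begin{lem}\label{G}
\begin{enumerate}
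\item $G_{\lambda;i}(v)G_{\lambda;-i}(-v)=\rho_{i,-i}(2v)$, and $G_{\lambda;0}(0)=1$.
\item On $B_j\one_\lambda$, we have $r_{-i,j}\,\rho_{i,j}(v-x)\,G_{\lambda-\alpha_j;i}(v)=r_{i,j}\,\rho_{-i,j}(-v-x)\,G_{\lambda;i}(v)$.
\item On $B_i\one_\lambda$, we have $G_{\lambda-\alpha_i;-i}(-x)\,G_{\lambda;i}(x)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $O_{\lambda;i}(v)O_{\lambda;-i}(-v)=(-1)^{\vs_{-i}+\lambda_i}v^{-a_{i,-i}}$. So \eqref{Ofacts} at $u=i+v$ and \eqref{zeta} give
\[
1-(2i+2v)^{-2}=t^\imath_{i,-i}(2v)^{-a_{i,-i}}G_{\lambda;i}(v)G_{\lambda;-i}(-v),
\]
which is the first claim. In particular $G_{\lambda;0}(0)^2=1$, so $G_{\lambda;0}(0)$ equals its constant term. As $\lambda$ is even, this is
\[
\zeta_0(\lambda)^{-1}\prod_{k\ne0}(-k)^{\vs_k-\lambda_k}=(-1)^{h_0(\hat\lambda)}\prod_{k\in I_+}(-1)^{\lambda_k}=1.
\]

(2) By \eqref{slide} and \eqref{rho}, using $\sum_ka_{k,j}=0$ for the sign,
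\[
\frac{\zeta_i(\lambda-\alpha_j)G_{\lambda-\alpha_j;i}(v)}{\zeta_i(\lambda)G_{\lambda;i}(v)}
=\prod_{k\ne i}\frac{(i-k+v-x)^{a_{k,j}}}{(i-k+v+x)^{a_{-k,j}}}
=(-1)^{a_{-i,j}}\frac{t^\imath_{-i,j}\,\rho_{-i,j}(-v-x)}{t^\imath_{i,j}\,\rho_{i,j}(v-x)}.
\]
Now use \eqref{zeta}.

(3) Replace $(i,j,v)$ by $(-i,i,-x)$ in (2), and apply (1).
\end{proof}

We now take square roots of $G$ and $\rho$. The only choices concern constant terms.

\begin{lem}\label{kappa}
There are scalars $\kappa_{i,j}\in\kk^\times$ such that
\[
\textup{(a)}\ \ \kappa_{i,i}=1,\qquad
\textup{(b)}\ \ \kappa_{i,j}\kappa_{j,i}=\bar\rho_{i,j},\qquad
\textup{(c)}\ \ \kappa_{j,i}=r_{i,j}\kappa_{-i,j}\ \text{ if }i\notin I_+.
\]
\end{lem}

\begin{proof}
Put $\kappa_{0,0}=1$. For $i,j\in I_-$, let $\kappa_{i,j}=\kappa_{j,i}$ be a square root of $\bar\rho_{i,j}$, equal to $1$ if $i=j$, and put
\[
\kappa_{-i,j}=\frac{\kappa_{i,j}}{r_{i,j}},\qquad\kappa_{j,-i}=\frac{\bar\rho_{-i,j}}{\kappa_{-i,j}},\qquad\kappa_{-j,-i}=\frac{\kappa_{i,j}}{r_{i,j}r_{j,-i}}.
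\]
For $j\in I_-$, choose $\kappa_{0,j}$ with $r_{0,j}\kappa_{0,j}^2=\bar\rho_{0,j}$, and put
\[
\kappa_{j,0}=r_{0,j}\kappa_{0,j},\qquad\kappa_{-j,0}=\frac{\kappa_{0,j}}{r_{j,0}},\qquad\kappa_{0,-j}=\frac{\kappa_{0,j}}{r_{j,0}r_{0,-j}}.
\]
Every condition holds by construction except (b) for the pairs $(-i,-j)$ and $(0,-j)$. For these it is the last equality of \eqref{rhosym}.
\end{proof}

Fix such scalars, and define
\[
q_{i,j}=\kappa_{i,j}\langle\rho_{i,j}\rangle,\qquad
\Delta_{\lambda;i}=\begin{cases}\bar G_{\lambda;i}\langle G_{\lambda;i}\rangle&\text{if }i\in I_+,\\ \langle G_{\lambda;i}\rangle&\text{otherwise,}\end{cases}\qquad
\nabla_{\lambda;i}=G_{\lambda;i}/\Delta_{\lambda;i}.
\]

\begin{lem}\label{roots}
\begin{enumerate}
\item $q_{i,i}(0)=1$ and $q_{i,j}(w)q_{j,i}(-w)=\rho_{i,j}(w)$.
\item $\nabla_{\lambda;i}(v)\Delta_{\lambda;-i}(-v)=q_{i,-i}(2v)$.
\item On $B_i\one_\lambda$, we have $\Delta_{\lambda-\alpha_i;-i}(-x)\nabla_{\lambda;i}(x)=1=\nabla_{\lambda-\alpha_i;-i}(-x)\Delta_{\lambda;i}(x)$.
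\item On $B_j\one_\lambda$, we have $r_{i,j}\,q_{-i,j}(-v-x)\,\Delta_{\lambda;i}(v)=q_{j,i}(x-v)\,\Delta_{\lambda-\alpha_j;i}(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\langle\,\cdot\,\rangle$ to \eqref{rhosym} and Lemma~\ref{G} proves each identity up to a scalar. It remains to compare constant terms. For (1), use (a) and (b). For (2) with $i\notin I_-$, both constant terms are $1$, by (a) and (c). For $i\in I_-$, both are $\bar\rho_{i,-i}$, by Lemma~\ref{G}(1) and (b). In (3), each constant term is either $1\cdot1$ or $\bar G_{\lambda-\alpha_i;-i}\bar G_{\lambda;i}=1$. For $i\notin I_+$, the constant term of (4) is (c). For $i\in I_+$, we use Lemma~\ref{G}(2), then (b), then (c) for $-i$:
\[
\frac{\bar G_{\lambda-\alpha_j;i}}{\bar G_{\lambda;i}}=\frac{r_{i,j}\,\kappa_{-i,j}\kappa_{j,-i}}{r_{-i,j}\,\kappa_{i,j}\kappa_{j,i}}=\frac{r_{i,j}\,\kappa_{-i,j}}{\kappa_{j,i}}.\qedhere
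\]
\end{proof}

\section{Iquantum to Brauer}

We define morphisms $y,\ca,\cu,s$ of $\hAB$. The non-zero entries of the first three are
\[
y=i+x\ \text{ on }B_i\one_\lambda,\qquad \ca=\eps_i\,\Delta_{\lambda;i}(x_2),\qquad \cu=\nabla_{\lambda;i}(x_2)\,\eta_i.
\]
Put $e=\cu\ca$. Let $\ell=y_1'-y_2$, so that $\ell\theta=y_1\theta-\theta y_2$. The entry of $s$ from $B_iB_j\one_\lambda$ to $B_lB_k\one_\lambda$ is
\begin{equation}\label{s}
s=\begin{cases}
\ell^{-1}(1-e)&\text{if }l\ne j,\\
q_{i,j}(x_1-x_1')\,\tau_{i,j}+\delta_{i,-j}\,\beta\,\eta_i\eps_j&\text{if }(l,k)=(j,i),
\end{cases}
\end{equation}
where
\[
\beta=\frac{q_{i,-i}(x_1+x_2')-\nabla_{\lambda;i}(x_2')\Delta_{\lambda;-i}(-x_1)}{x_1-x_2'}.
\]
In the first case $\ell$ is a unit of $\hP$. In the second, $\beta$ is a power series by Lemma~\ref{roots}(2). For all other colors there is no compatible shape. The symbol of $s$ at the crossing is $q_{i,j}(x_1-x_2)$.

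\begin{theo}\label{Psi}
These formulae define a strict $\kk$-linear monoidal functor $\Psi\colon\AB\to\hAB$. The $\lambda$-entry of $\Psi(O(u))$ is $O_\lambda(u)$.
\end{theo}

\begin{proof}
Let $f(u)$ be a power series in $u-k$. By \eqref{bubble}, \eqref{Ofacts} and $G_{\lambda;0}(0)=1$, the contribution of the color $k$ to $\ca f(y_2)\cu$ is
\begin{equation}\label{loop}
\eps_k\,G_{\lambda;k}(x_2)f(k+x_2)\,\eta_k=\Res_{u=k}f(u)\Big(O_\lambda(u)+\frac1{2u}\Big).
\end{equation}
Taking $f=u^r$ and summing over $k$ proves the assertion about $O(u)$. The relations are checked in the five lemmas below.
\end{proof}

Theorem~\ref{thmA} follows by applying Lemma~\ref{smooth} and restricting along $\Psi$.

\begin{lem}
The relations \eqref{B1} and \eqref{B2} hold.
\end{lem}

\begin{proof}
The zigzag relations are Lemma~\ref{roots}(3), and the dot slides are inherited from $\UU$.

The relation $\ell s=1-e$ is clear in the first case of \eqref{s}. In the second, \eqref{dem} and $q_{i,i}(0)=1$ give
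\[
\ell\, q_{i,j}(x_1-x_1')\tau_{i,j}=\delta_{i,j}1-\delta_{i,-j}\,q_{i,-i}(x_1+x_2')\,\eta_i\eps_j.
\]
On $\eta_i\eps_{-i}$ the form $\ell$ acts as $x_1-x_2'$, and the entry of $e$ is $\nabla_{\lambda;i}(x_2')\Delta_{\lambda;-i}(-x_1)\eta_i\eps_{-i}$. So again $\ell s=1-e$. Finally, $y_1+y_2$ commutes with the three shapes on four points, hence with $s$. This gives the other half of \eqref{B2}.
\end{proof}

\begin{lem}
The relations \eqref{B3} hold.
\end{lem}

\begin{proof}
Let $\Rot\theta=(1\otimes1\otimes\ca)(1\otimes\theta\otimes1)(\cu\otimes1\otimes1)$. By \eqref{B1}, both relations are equivalent to $\Rot s=s$. Since $\Rot$ interchanges $1$ and $e$, applying it to $sy_1-y_2s=1-e$ gives $\ell\Rot s=1-e$. So $\ell$ kills $\Rot s-s$, and by Lemma~\ref{rigid} it suffices to compare symbols at the crossing.

Consider the entry from $B_jB_i\one_\lambda$ to $B_iB_j\one_\lambda$. Let $x$ and $v$ be the dots on the strings that start at the bottom with colors $j$ and $i$. The cap contributes $\Delta_{\lambda;i}(v)$. The cup contributes $\nabla_{\lambda-\alpha_j-\alpha_i;-i}(-v)$, which is $\Delta_{\lambda-\alpha_j;i}(v)^{-1}$ by Lemma~\ref{roots}(3). So by \eqref{rot} and Lemma~\ref{roots}(4), the symbol of $\Rot s$ is
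\[
r_{i,j}\,q_{-i,j}(-v-x)\,\Delta_{\lambda;i}(v)\,\Delta_{\lambda-\alpha_j;i}(v)^{-1}=q_{j,i}(x-v).
\]
This is the symbol of $s$.
\end{proof}

\begin{lem}\label{RI}
The relations \eqref{B4} hold.
\end{lem}

\begin{proof}
Let $\Tr\theta=(1\otimes\ca)(\theta\otimes1)(1\otimes\cu)$. By \eqref{B3}, we have $\Tr s=(\ca\otimes1)(1\otimes s\cu)=(1\otimes\ca s)(\cu\otimes1)$. So by \eqref{B1} it suffices to prove that $\Tr s=1$. On $B_i\one_\lambda$ we have $\Tr s=\sum_j\Tr s^{(j)}$, where $s^{(j)}$ is the entry of $s$ from $B_iB_j$ to itself. We show that
\begin{equation}\label{res}
\sum_{j\ne i}\Tr s^{(j)}=\sum_{k\ne-i}\Res_{u=k}\frac{O_\lambda(u)}{u+y},\qquad
\Tr s^{(i)}=\Res_{u=-i}\frac{O_\lambda(u)}{u+y}.
\end{equation}
Since $O_\lambda(\infty)=1$, these residues add up to $1$, as required.

Note that $\Tr$ turns both $y_1$ and $y_1'$ into $y$, and that $\Tr e=1$. On multiples $\theta$ of a cup above a cap, $\ell$ acts as $y_1'+y_1$, so $\Tr(\ell\theta)=2y\Tr\theta$.

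For $j\ne i$ we have $s^{(j)}=\ell^{-1}(1-e)$. In the trace of the first term, $\ell$ becomes $u+y$, where $u$ is the dot on the right side of the loop, which has color $k=-j$. By \eqref{loop}, this trace is $\Res_{u=k}(O_\lambda(u)+\frac1{2u})/(u+y)$. The summand $\frac1{2u}$ matters only for $j=0$, where it contributes $\frac1{2y}$. The term $e$ occurs only for $j=-i$, where it contributes $-\frac1{2y}$. Both are present if $i\ne0$, and neither if $i=0$. This proves the first formula.

For $j=i$, the factor $q_{i,i}(x_1-x_1')$ becomes $1$ under $\Tr$. Hence
\[
\Tr s^{(i)}=\Tr\tau_{i,i}+\delta_{i,0}\Tr(\beta\eta_0\eps_0).
\]
Define $\tr$ like $\Tr$, using $\eps$ and $\eta$. Put $G=G_{\lambda;-i}$, with its coefficients kept outside the loop, and $v=-x_2$. Then $\Tr\theta=\tr(G(v)\theta)$, and $\ell=x+v$ under the trace. Write
\[
G(v)=G(-x)+(x+v)K(x,v).
\]
By \eqref{dem}, followed by \eqref{curl}, \eqref{bubble} and \eqref{Ofacts},
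\begin{align*}
\Tr\tau_{i,i}&=G(-x)\tr\tau_{i,i}+\tr\big(K(x,v)(1-\delta_{i,0}\eta_0\eps_0)\big)\\
&=\Res_{v=0}\Big(\frac{G(-x)}{v+x}+K(x,v)\Big)\zeta_{-i}(\lambda)O_{\lambda;-i}(v)+\delta_{i,0}\Big(\frac{K(x,0)}2-K(x,x)\Big)\\
&=\Res_{u=-i}\frac{O_\lambda(u)}{u+y}+\delta_{i,0}\frac{1-G(x)}{2x}.
\end{align*}
When $i=0$, the definition of $\beta$ says that $\ell\beta\eta_0\eps_0=q_{0,0}(x_1-x_1')\eta_0\eps_0-e$. Applying $\Tr$ gives $2x\Tr(\beta\eta_0\eps_0)=G(x)-1$. As $x$ is not a zero divisor in $\hR[[x]]$, the two extra terms cancel.
\end{proof}

\begin{lem}\label{RII}
We have $s^2=1$.
\end{lem}

\begin{proof}
By \eqref{B2} and \eqref{B4}, $y_1s^2-s^2y_1=(1-e)s-s(1-e)=0$. So Lemma~\ref{rigid} shows that $s^2-1$ is diagonal, with entries $f\cdot1$ for some $f\in\hR[[x_1,x_2]]$.

Let $E$ be the closed ideal generated by the 2-morphisms that factor through $\one_\lambda$. By Theorem~\ref{basis}, its entries between words of length two are the $\hP$-multiples of a cup above a cap, and $f\cdot1\in E$ only if $f=0$. So we may compute the entry at $B_iB_j$ modulo $E$. Put $w=x_1-x_2$.

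If $i\ne j$, dots pass through $\tau_{i,j}$ modulo $E$. By \eqref{quad}, Lemma~\ref{roots}(1) and \eqref{rho},
\[
s^2\equiv(i-j+w)^{-2}+t^\imath_{i,j}w^{-a_{i,j}}q_{i,j}(w)q_{j,i}(-w)=1.
\]

If $i=j$, write $\tau=\tau_{i,i}$ and $q=q_{i,i}$. Then $s\equiv\tau q(w)+g$ for a power series $g$, and \eqref{B2} gives $q(w)+wg=1$. That is, $sw-1\equiv(\tau w-1)q(w)$. Both $T=s$ and $T=\tau$ satisfy $Tw+wT\equiv2$. Hence $Tw-1$ anticommutes with $w$ and has square $1-T^2w^2$. Since $\tau^2\equiv0$, we get
\[
1-s^2w^2\equiv q(-w)q(w)=1-w^2.
\]
Thus $fw^2=0$, and so $f=0$.
\end{proof}

\begin{lem}
We have $s_1s_2s_1=s_2s_1s_2$.
\end{lem}

\begin{proof}
Let $\theta=s_1s_2s_1-s_2s_1s_2$. By \eqref{B2} and $s^2=1$,
\[
y_1\theta-\theta y_3=(s_2e_1s_2-s_1e_2s_1)+(s_2s_1e_2-e_1s_2s_1).
\]
The first bracket vanishes by \eqref{B3}. Both terms of the second equal $(\cu\otimes1)(1\otimes\ca)$, by \eqref{B3} and $s^2=1$. So $y_1\theta=\theta y_3$. The same calculation upside down gives $\theta y_1=y_3\theta$.

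By Lemma~\ref{rigid}, it suffices to compare symbols at the shape with three crossings. On $B_iB_jB_k$, each product has leading term $q_{i,j}(x_1-x_2)q_{i,k}(x_1-x_3)q_{j,k}(x_2-x_3)$ times the corresponding product of $\tau$'s. These two products agree modulo $F_2$.
\end{proof}

\section{Brauer to iquantum}

Let $\psi_\lambda\colon Z\to\hR$ be the $\lambda$-entry of $\Psi$, so that $\psi_\lambda(O(u))=O_\lambda(u)$. For each triple $(\lambda,\bi,\bj)$, the map $\psi_\lambda$ and \eqref{yx} make $\hP$ into a $P$-algebra. The map $\theta\mapsto\Psi(\theta)^\lambda_{\bi,\bj}$ is then $P$-linear.

\begin{lem}\label{base}
The induced map $\hP\otimes_P\Hom_{\AB}(B^n,B^m)\to\hH_\lambda(\bj,\bi)$ is an isomorphism.
\end{lem}

\begin{proof}
Expand $\Psi(D)^\lambda_{\bi,\bj}$ using \eqref{s}. Every term has fewer than $\#D$ crossings unless it uses $\tau$ at each crossing. There is one such term if $D$ is compatible, and none otherwise. It is $D$ decorated with invertible power series in dots and bubbles. Moving these to the boundary and to the rightmost region gives
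\begin{equation}\label{lead}
\Psi(D)^\lambda_{\bi,\bj}\in\hP^\times D+F_{\#D-1}.
\end{equation}
Surjectivity follows by induction along the filtration.

By Theorem~\ref{span}, an element of the kernel has the form $\xi=\sum_{\#D\le d}p_D\otimes D$. By \eqref{lead} and \eqref{gr}, we have $p_D\in I_D\hP$ whenever $\#D=d$. In $\AB$, the submodule $I_DD$ is contained in the $P$-span of shapes with fewer crossings. So $\xi$ has an expression of the same form with $d-1$ in place of $d$. Repeating this gives $\xi=0$.
\end{proof}

\begin{lem}\label{local}
Let $A$ be a finite-dimensional commutative local algebra. Suppose that $\Omega(u)\in A(u)$ satisfies $\Omega(\infty)=1$ and $\Omega(u)\Omega(-u)=1-\frac1{4u^2}$. Then there is a unique pair consisting of an even $\lambda$ and a homomorphism $\omega\colon\hR\to A$ with open kernel such that $\omega(O_\lambda(u))=\Omega(u)$.
\end{lem}

\begin{proof}
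Let $\fm$ be the maximal ideal. The orders $n_i$ of the reduction of $\Omega$ at the points $i\in\kk$ satisfy $n_i+n_{-i}=\vs_i+\vs_{-i}$. So this reduction is $\chi_\lambda$ for exactly one even $\lambda$.

Next, $\Omega/\chi_\lambda$ is uniquely a finite product $\prod_if_i(u-i)$ with $f_i(u)\in1+u^{-1}\fm[u^{-1}]$. Indeed, lifting such a factorization from $A/\fm^d$ to $A/\fm^{d+1}$ amounts to decomposing an element of $(\fm^d/\fm^{d+1})\otimes\kk(u)$ that vanishes at infinity into partial fractions, which can be done uniquely. The functional equation and uniqueness give $f_i(u)f_{-i}(-u)=1$. Finally, the families $(f_i)$ with these properties are exactly the images of $(z_i(u))$ under homomorphisms $\hR\to A$ with open kernel.
\end{proof}

\begin{theo}\label{dense}
The functor $\Psi$ is faithful, and its image is dense in every morphism space.
\end{theo}

\begin{proof}
Let $A$ be the quotient of $\hR$ by a proper open ideal, and let $A'\subseteq A$ be the image of $\psi_\lambda$. The expansion of $O_\lambda(u)\in A(u)$ at infinity has coefficients in $A'$. Clearing a scalar denominator shows that $O_\lambda(u)\in A'(u)$. Existence in Lemma~\ref{local} for $A'$, together with uniqueness for $A$, shows that $A'=A$.

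Thus, for each triple $(\lambda,\bi,\bj)$, the ring $P$ maps onto every quotient of $\hP$ by an open ideal. Different triples give different maximal ideals of $P$, because $\chi_\lambda$ determines $\lambda$. By the Chinese remainder theorem, $P$ has dense image in $\prod_{\lambda,\bi,\bj}\hP$. The closure of $\Psi(\Hom_{\AB}(B^n,B^m))$ is therefore a module over this product. By Lemma~\ref{base} it contains each factor $\hH_\lambda(\bj,\bi)$, so it is everything.

Faithfulness is not needed below; we argue as in \cite[\S9]{BSW}. By \eqref{grass}, $Z$ is generated by the coefficients of odd powers of $u^{-1}$ in $O(u)$. Modulo the closure of $U_{\{0\}}$, we have $\psi_0(O(u))=(1-\frac1{2u})z_0(u)$. So the coefficient of $u^{-2r-1}$ maps to $z_0^{(2r+1)}$ plus a polynomial in $z_0^{(1)},z_0^{(3)},\dots,z_0^{(2r-1)}$. Hence $\psi_0$ is injective. Now write $\theta\ne0$ as $\sum_Df_DD$, with $f_D$ a polynomial over $Z$ in one dot for each string. Take $D$ with $f_D\ne0$ and $\#D$ maximal. For $\lambda=0$ and all colors $0$, \eqref{lead} shows that the symbol of $\Psi(\theta)$ at $D$ is a unit times $\psi_0(f_D)\ne0$.
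\end{proof}

\begin{theo}\label{extend}
Every action of $\AB$ on $\catR$ is the restriction along $\Psi$ of a unique smooth action of $\hAB$.
\end{theo}

\begin{proof}
Fix $V\in\catR$ and $m,n\ge0$. We first find a linear map
\[
\ev_V\colon\Hom_{\hAB}(B^n,B^m)\to\Hom_{\catR}(B^nV,B^mV)
\]
with open kernel such that $\ev_V\circ\Psi$ is the given evaluation map.

The image $A$ of $Z$ in $\End(V)$ is a finite-dimensional commutative algebra. After splitting its idempotents, we may assume that it is local. Let $p(u)$ be the minimal polynomial of $y$ on $BV$. Then $up(u)O(u)$ acts on $V$ as a polynomial, so $O(u)$ acts as an element of $A(u)$. By \eqref{grass} and Lemma~\ref{local}, there are $\lambda$ and $\omega\colon\hR\to A$ such that $Z$ acts through $\omega\circ\psi_\lambda$.

Decompose $B^nV=\bigoplus_{\bj}V_{\bj}$ and $B^mV=\bigoplus_{\bi}V_{\bi}$ into the finitely many simultaneous generalized eigenspaces of the dots. Through $\omega$ and \eqref{yx}, the $P$-module $\Hom(V_{\bj},V_{\bi})$ becomes a $\hP$-module killed by an open ideal. The $(\bi,\bj)$-block of the evaluation map is $P$-linear. By Lemma~\ref{base}, it extends to a $\hP$-linear map
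\[
\hH_\lambda(\bj,\bi)\to\Hom(V_{\bj},V_{\bi}).
\]
Its kernel is open, by Theorem~\ref{basis}. These blocks make up $\ev_V$.

By Theorem~\ref{dense}, $\ev_V$ is unique. It remains to check that $\ev_V(\theta)$ is natural in $V$, and that
\[
\ev_V(\theta\phi)=\ev_V(\theta)\ev_V(\phi),\qquad \ev_V(1_B\otimes\theta)=B\ev_V(\theta),\qquad \ev_V(\theta\otimes1_B)=\ev_{BV}(\theta).
\]
Each of these identities holds on the image of $\Psi$, and both of its sides are continuous maps to a discrete space. So each holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{smooth}, even nilpotent iquantum categorifications are smooth actions of $\hAB$. The construction of Theorem~\ref{thmA} is restriction along $\Psi$, and Theorem~\ref{extend} provides its two-sided inverse.
\end{proof}

\begin{thebibliography}{BSWW}

\bibitem[AMR]{AMR} S.~Ariki, A.~Mathas and H.~Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.

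\bibitem[BSWW]{BSWW} H.~Bao, P.~Shan, W.~Wang and B.~Webster, \emph{Categorification of quantum symmetric pairs I}, Quantum Topol. \textbf{9} (2018), 643--714.

\bibitem[BW]{BW} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[BSW1]{HKM} J.~Brundan, A.~Savage and B.~Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. \textbf{26} (2020), Paper No.~74.

\bibitem[BSW2]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.

\bibitem[BWW]{BWW} J.~Brundan, W.~Wang and B.~Webster, \emph{Categorification of quasi-split iquantum groups}, arXiv:2505.22929.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

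\bibitem[ES1]{ES1} M.~Ehrig and C.~Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018), 58--142.

\bibitem[ES2]{ES2} M.~Ehrig and C.~Stroppel, \emph{Koszul gradings on Brauer algebras}, Int. Math. Res. Not. (2016), 3970--4011.

\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody 2-categories: the half-integral type AIII case}, arXiv:2609.07018.

\bibitem[GRSW]{GRSW} M.~Gao, H.~Rui, L.~Song and J.~Wu, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody 2-categories: the integral type AIII case}, arXiv:2610.32589.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010), 1--92.

\bibitem[Naz]{Naz} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.

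\bibitem[Rou]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types B, C, D}, Math. Z. \textbf{293} (2019), 503--550.

\bibitem[SW]{SW} A.~Savage and B.~Webster, \emph{Bubbles in the affine Brauer and Kauffman categories}, arXiv:2408.07000.

\end{thebibliography}
\end{document}
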